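# Rigorous Studies on the Metastable Magnetism of a Hubbard Model for Fe-Ni-Mn Alloys

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using variational estimates we study the Hartree-Fock theory of a Hubbard model for random fcc (Fe$_{0.65}$Ni$_{0.35}$)$_{1-y}$Mn$_y$ alloys at $T=0$, keeping all three spin components. Paintner, Süss and Krey found ferromagnetic and spin-glass-like solutions numerically, for 108 atoms with collinear spins. We prove that this coexistence occurs in arbitrarily large samples and is stable against transverse fluctuations. Moreover, the number of spin-glass-like states grows exponentially with the volume, and they are separated by barriers which do not shrink with the sample size. If the Hubbard integrals of Fe and Mn differ, these states are non-collinear on a finite fraction of the bonds. The proof covers one strongly correlated band with the Fermi level near its minority-spin edge, not the fitted nine-orbital parameters.

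## 1 Introduction

In a self-consistent LCAO study of Fe-Ni-Mn alloys, Paintner, Süss and Krey [1] obtained two kinds of metastable states at the same composition. One is ferromagnetic. The other is "spin-glass-like": it has non-trivial local moments but almost no net moment. They also found that the fitted Fe-Fe coupling has opposite signs in the two cases, and concluded that a Heisenberg description is inadequate.

That calculation leaves three questions. A collinear solution may be a saddle point once the spins can tilt. A state that is metastable in a cube of 108 atoms may decay in a large sample, where every unfavourable local environment occurs somewhere. Finally, the number of such states is unknown.

Non-collinear states have been found numerically in amorphous Fe [2] and in Fe-Ni supercells [3,4]. Several coexisting solutions are also known for a single dimer [5]. The closest rigorous work concerns ground states of ordered lattices. Hartree-Fock theory gives antiferromagnetism at half filling on bipartite lattices [6], and saturated ferromagnetism at strong coupling if the spins are constrained to be collinear [7]; see [8] for recent results on the phase diagram. We know of no earlier proof of the coexistence in a random alloy, and of no exponential lower bound on the number of non-collinear Hartree-Fock minima.

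Here we answer the three questions in a strong-coupling regime of the same equations. The physical ingredients are known: double exchange competing with superexchange [9], ferromagnetic droplets around trapped carriers [10], rare regions [11], and the preference of disordered fcc antiferromagnets for non-collinear order [12]. The new step is a pointwise estimate showing that each droplet can be filled or emptied independently of the others, whatever the surrounding spins do. It needs no gap at the Fermi level.

Chapter 2 defines the model and the preparation of the states. Chapter 3 contains the result and its proof, and chapter 4 discusses its limits.

## 2 Formalism

The fcc lattice consists of the integer points with even coordinate sum, taken modulo $2L$, so that there are $N=4L^3$ sites. They are occupied independently by Fe, Ni and Mn with probabilities $0.65(1-y)$, $0.35(1-y)$ and $y$, where $0<y<1$. For a one-particle density matrix $0\le\gamma\le1$ the energy is

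$$\Omega(\gamma)=\mathrm{Tr}\,(h-\mu)\gamma+\sum_a U_a\det\gamma_{aa}.\tag{1}$$

Here $a$ counts the orbitals, $h$ is spin independent, $U_a\ge0$, and $\gamma_{aa}$ is a $2\times2$ spin matrix. For collinear $\gamma$ the self-consistency equations are those of [1], with the paramagnetic occupations absorbed into $h$. By a *metastable state* we mean a local minimum of (1) under all variations of $\gamma$.

We single out one *active* d orbital on each site $l$. It has nearest-neighbour hopping $-1$, which fixes the energy unit, and a level $E_l$ and Hubbard integral $U_l$ depending on the species. The Hamiltonian of the other orbitals is arbitrary; in particular it may be metallic and disordered. All remaining off-diagonal elements, i.e. hybridization with the other orbitals and further hopping between active ones, form a matrix $V$.

Let $D$ be 12 minus the adjacency matrix, so that $0\le D\le16$. Put $v_l=\mu-E_l-U_l+12$ and $K=D-v$. Since $\det\gamma_{ll}=\det(1-\gamma_{ll})+\mathrm{tr}\,\gamma_{ll}-1$, we have, up to a constant,

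$$\Omega=\mathrm{Tr}\,K\gamma+\sum_lU_l\det(1-\gamma_{ll})+\mathrm{Tr}\,V\gamma+\Omega',\tag{2}$$

where $\Omega'$ depends only on the block of the other orbitals. Thus $v_l$ is the height of the Fermi level above the local bottom of the minority band. For the species $A$ we assume

$$U\le U_A\le2U,\qquad v_A=\xi_AU^{-2/5},\qquad 0<\xi_{Mn}\le\xi_{Fe}\le\xi_{Ni},\qquad \max_a\sum_{a'}|V_{aa'}|\le 1/U.\tag{3}$$

We abbreviate $\epsilon=v_{Ni}$ and $v_0=v_{Mn}$.

The $\xi_A$, the ratios $U_A/U$ and $y$ are fixed first. Then $U$ is taken large, and finally $N$ is taken large. The letters $C,c,C_0,c_0,C_1$ denote positive absolute constants, whereas $c'>0$ may depend on the fixed parameters but not on $U$ or $N$. The symbol $o(\cdot)$ refers to $U\to\infty$, uniformly in $N$ and in the sample. We use the standard heat kernel bounds

$$c\,\tau^{-3/2}\le e^{-\tau D}(l,l)\le C(\tau^{-3/2}+N^{-1}),\tag{4}$$

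the lower one for $\tau\ge1$.

Let $1-q_l\ge p_l$ be the eigenvalues of $\gamma_{ll}$, with eigenvectors $|l+\rangle$ and $|l-\rangle$. The local moment is $(1-q_l-p_l)\vec e_l$ with a unit vector $\vec e_l$, and $\det(1-\gamma_{ll})=q_l(1-p_l)$. If $\theta_{lm}$ is the angle between $\vec e_l$ and $\vec e_m$, put $c_{lm}=\cos(\theta_{lm}/2)$ and $s_{lm}=\sin(\theta_{lm}/2)$. The Schwarz inequality for $\gamma$ and $1-\gamma$ gives, for $m\neq l$ and $a\neq l$,

$$|\mathrm{tr}\,\gamma_{lm}|\le\sqrt{q_lq_m}+\sqrt{p_lp_m}+s_{lm}(\sqrt{q_l}+\sqrt{q_m}),\qquad|\mathrm{tr}\,\gamma_{la}|\le\sqrt{q_l}+\sqrt{p_l}.\tag{5}$$

To *cut out* a set of active orbitals means to delete their rows and columns in $\gamma$. We may then *refill* them with any density matrix. This preserves $0\le\gamma\le1$, $\Omega'$, and all other on-site blocks.

It remains to describe the preparation. Put $r=\lceil C_1\epsilon^{-1/2}\rceil$ and $w=\lceil v_0^{-1/2}\rceil$. A *well* with centre $z$ consists of a Ni core $|l-z|_\infty\le r$ and a Mn wall $r<|l-z|_\infty\le r+w$. We choose $C_1$ so that the normalized function $\psi\propto(r-|l-z|_\infty)_+$ satisfies $\langle\psi,D\psi\rangle\le C/r^2\le\epsilon/2$.

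Centres are admitted only on a cubic grid so sparse that the cubes are far apart and cover a fraction $o(1)$ of the lattice. Each grid point carries a well independently, with positive probability. Hence there is an $\alpha>0$, independent of $N$, such that with probability tending to one the sample has at least $\alpha N$ wells.

Choose any set $S$ of wells, and let $B$ be the set of all sites outside these wells. We minimize

$$\Omega_S(\gamma)=\Omega(\gamma)+\sum_{l\in B}\Phi(p_l).\tag{6}$$

Here $p_0=\kappa/U$, with an absolute constant $\kappa$ fixed in Step 3 below. The function $\Phi$ has $\Phi(0)=0$ and a piecewise linear derivative, which takes the values $0,0,-\epsilon,0,1,1$ at $p=0,\ p_0,\ \frac32p_0,\ 2p_0,\ 3p_0,\ 1$. Thus $\Phi=0$ on $[0,p_0]$, $\Phi\le0$ on $[0,2p_0]$, and

$$\min\Phi=\Phi(2p_0)=-b,\qquad b=\tfrac12\kappa\,\xi_{Ni}\,U^{-7/5}.$$

The penalty plays the role of the initializing fields in [1]. We shall prove that it vanishes near every minimizer, as in the penalization method of del Pino and Felmer [13].

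## 3 Results

### 3.1 Magnetic configurations

Moments below refer to the active band.

**Theorem.** *There are absolute constants $C_0,c_0$ with the following property. Assume (3) and*

$$\xi_{Ni}^{5/2}\ge C_0,\qquad\xi_{Ni}^{3/2}\,\xi_{Mn}\le c_0.\tag{7}$$

*Then for all sufficiently large $U$ the following holds with probability tending to one as $N\to\infty$.*

*(a) Let $V=0$, and let $K$ have no zero eigenvalue. Then the saturated ferromagnet, with a partly filled minority band and moments $1-o(1)$, is metastable. In the active band the minimum is strict up to global rotations.*

*(b) For every $V$ allowed by (3) there are at least $2^{\alpha N}$ self-consistent, metastable Slater determinants $\gamma_S$. Every continuous path joining two of them rises at least $b$ above the energies of both.*

*(c) In every $\gamma_S$ all local moments have magnitude $1-o(1)$. The net moment per atom is at most $\sigma+o(1)$, where $\sigma$ is the standard deviation of $1/U_l$ divided by its mean. If $U_{Mn}\ne U_{Fe}$, then $\sum_{\rm bonds}|\vec e_l\times\vec e_m|\ge c'N$.*

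*(d) Let $V=0$. For $y\le0.22$ the ferromagnet has lower energy than every $\gamma_S$. For $y$ close enough to 1 it has higher energy than every $\gamma_S$.*

Conditions (7) describe a non-empty set of parameters: first choose $\xi_{Ni}$ large, then $\xi_{Mn}$ small. The condition on $K$ in (a) excludes only countably many values of $\mu$. For equal Hubbard integrals $\sigma=0$. For the ratio $5.3:5.3:2.9$ used for Fe, Ni and Mn in [1], $\sigma<0.3$ whenever $y\le0.22$.

### 3.2 Ferromagnetic state

We prove (a), for every occupation of the sites and without using (7). For $V=0$ the other orbitals decouple, and we put them in a minimizer of $\Omega'$. Let $P=\mathbf 1(K<0)$ and $Q=1-P$. The ferromagnet $\gamma_F$ has spin-up block 1 and spin-down block $P$.

We first bound $P$. The Feynman-Kac formula and (4) give

$$P_{ll}\le e^{-K/\epsilon}(l,l)\le C\epsilon^{3/2}.\tag{8}$$

For $\tau\ge1/\epsilon$ we split the spectrum of $K$ at zero and obtain

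$$c\,e^{\tau v_0}\tau^{-3/2}\le e^{-\tau K}(l,l)\le e^{\tau\epsilon}P_{ll}+C\epsilon^{3/2}.$$

Take $\tau=\lambda/v_0$, with $\lambda$ a large constant depending only on $\epsilon/v_0$. This gives $P_{ll}\ge c'\epsilon^{3/2}$.

Further, $\|P(D+\epsilon)\|=\|P(K+v+\epsilon)\|\le3\epsilon$. For neighbours $l,m$, Fourier transformation therefore yields

$$P_{ll}+P_{mm}-2P_{lm}\le9\epsilon^2\,\big\|(D+\epsilon)^{-1}(|l\rangle-|m\rangle)\big\|^2\le\frac{9\epsilon^2}{N}\sum_{k\ne0}\frac1{D(k)}\le C\epsilon^2.$$

Consequently, on every bond,

$$P_{lm}\ge c'U^{-3/5}.\tag{9}$$

The mean-field Hamiltonian has the blocks $H_\uparrow=K-U_lQ_{ll}<0$ and $H_\downarrow=K$. Hence $\gamma_F=\mathbf 1(H<0)$ is self-consistent. For a projection $\gamma=\gamma_F+\delta$ we have exactly

$$\Omega(\gamma)-\Omega(\gamma_F)=\mathrm{Tr}\,|H|\delta^2+\sum_lU_l\det\delta_{ll}.$$

To first order $\delta_{\uparrow\uparrow}=0$ and $\delta_{\uparrow\downarrow}=X$ with $X=XQ$. The second variation is the sum of the positive definite term $\mathrm{Tr}\,|K|\delta_{\downarrow\downarrow}^2$ and

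$$\mathcal Q(X)=-\mathrm{Tr}\,X^\dagger[K,X]+\sum_lU_l\big(Q_{ll}(XX^\dagger)_{ll}-|X_{ll}|^2\big).$$

Write $X=\zeta Q+Y$, where $\zeta$ is diagonal with entries $\zeta_l=X_{ll}/Q_{ll}$. Then $Y=YQ$ and $Y_{ll}=0$. In the Hilbert-Schmidt norm, the sum over $l$ equals $\sum_lU_lQ_{ll}(YY^\dagger)_{ll}\ge\frac U2\|Y\|^2$.

Put $G=\sum_{\rm bonds}|\zeta_l-\zeta_m|^2$. Since $[K,\zeta Q]=[K,\zeta]Q$, the commutator term has three parts:

- The $\zeta\zeta$ part equals $\sum_{\rm bonds}P_{lm}|\zeta_l-\zeta_m|^2$.
- The mixed part is at most $2\|Y\|\sqrt{2G}\le\frac U8\|Y\|^2+16G/U$ in modulus.
- The $YY$ part is at least $-17\|Y\|^2$.

Therefore

$$\mathcal Q(X)\ge\sum_{\rm bonds}\Big(P_{lm}-\frac{16}U\Big)|\zeta_l-\zeta_m|^2+\Big(\frac{3U}8-17\Big)\|Y\|^2.\tag{10}$$

By (9) all coefficients are positive. The only zero modes have constant $\zeta$ and $Y=0$, and these are the global rotations. So the rotation orbit of $\gamma_F$ is a strict local minimum among projections.

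A general $\gamma$ near $\gamma_F$ can be rounded to a projection $\gamma^\circ$ with the same eigenvectors. The difference $\gamma-\gamma^\circ$ is non-positive on the range of $\gamma^\circ$ and non-negative on its kernel. As $H$ has no zero eigenvalue, the linear term of $\Omega(\gamma)-\Omega(\gamma^\circ)$ is at least a positive multiple of $\|\gamma-\gamma^\circ\|$, and it dominates the quadratic term. This proves (a).

### 3.3 Spin-glass-like states

We prove (b). Let $\gamma$ be any minimizer of $\Omega_S$; one exists by compactness.

**Step 1: The moments are well developed.** Cut out site $l$ and refill it with one electron in $|l+\rangle$. The deleted off-diagonal elements are at most $\sqrt{1-p_l}$ in modulus. Minimality gives

$$(12-v_l)(p_l-q_l)+U_lq_l(1-p_l)\le49\sqrt{1-p_l}+b.$$

If $1-p_l\le1/25$, then also $q_l\le1/25$. The left side then exceeds 10 and the right side does not. Hence $1-p_l>1/25$, and consequently $q_l\le C/U$.

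The eigenvalues of $\gamma_{ll}$ are thus distinct, and $\Omega_S$ is differentiable at $\gamma$. Its gradient is

$$H=K+V+H'-\sum_lU_l(1-p_l)|l+\rangle\langle l+|+\sum_l(W_l-U_lq_l)|l-\rangle\langle l-|.$$

Here $H'$ acts on the other orbitals, and $W_l=\Phi'(p_l)$ on $B$, while $W_l=0$ elsewhere. Minimality implies $\mathbf 1(H<0)\le\gamma\le\mathbf 1(H\le0)$.

We use the Davis-Kahan bound [14] in the following form. Let $\Pi$ be a projection and $\Theta$ a spectral projection of $H$. If the spectra of $\Pi H\Pi$ on the range of $\Pi$ and of $H$ on the range of $\Theta$ lie in opposite half-lines a distance $g$ apart, then $\|\Pi\Theta\|\le\|\Pi H(1-\Pi)\|/g$.

Take $\Pi_\pm=\sum_l|l\pm\rangle\langle l\pm|$ and $\Theta=\mathbf 1(H\ge-U/50)$. We have $\|\Pi_\pm H(1-\Pi_\pm)\|\le17$ and $\Pi_+H\Pi_+\le17-U/25$. Thus $\|\Pi_+\Theta\|\le C/U$. Since $1-\gamma\le\Theta$,

$$q_l\le C/U^2.\tag{11}$$

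It follows that $\Pi_-H\Pi_-\ge-1$, and so $\|\Pi_-(1-\Theta)\|\le C/U$. With $\rho=\mathbf 1(-U/50\le H\le0)$ and $f_l=\|\rho|l-\rangle\|$ we obtain

$$p_l\le f_l^2+C/U^2.\tag{12}$$

**Step 2: Two inequalities for the carrier amplitude $f$.** Put $T=\Pi_-(H-V)\Pi_-$. Its diagonal is $T_{ll}=12-v_l+W_l-U_lq_l\ge12-3\epsilon$, and its nearest-neighbour elements have modulus $c_{lm}$. The matrix $Z=\Pi_-\rho$ satisfies

$$TZ-ZH=R,\qquad R=-\Pi_-K\Pi_+\rho-\Pi_-V\rho,\qquad\|R\|\le C/U.$$

Take the scalar product of row $l$ of this equation with row $l$ of $Z$, and use $H\rho\le0$. This gives a lattice version of the Schrödinger inequality of [15]:

$$T_{ll}f_l\le\sum_{m\sim l}c_{lm}f_m+C/U,\tag{13}$$

where $m\sim l$ runs over the twelve neighbours.

The same equation also gives

$$Z=\int_0^\infty e^{-\tau(T+4\epsilon)}(4\epsilon Z+R)\,e^{\tau H}\rho\,d\tau.$$

Expansion in the off-diagonal part of $T$ shows $|e^{-\tau T}(l,m)|\le e^{3\epsilon\tau}e^{-\tau D}(l,m)$. Hence, by (4) and for $N\ge\epsilon^{-3/2}$,

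$$f_l\le C\epsilon\int_0^\infty e^{-\epsilon\tau}\sqrt{e^{-2\tau D}(l,l)}\,d\tau\le C\epsilon^{3/4}=:F.\tag{14}$$

In particular $p_l\le C\epsilon^{3/2}$ everywhere. By (5), the terms of $\mathrm{Tr}\,V\gamma$ attached to one active orbital are then $o(1/U)$.

**Step 3: Without carriers, the spins cannot be parallel.** We claim that for sufficiently small $\kappa$ the following holds. If $p\le3p_0$ on a site $l$ and on all its neighbours, then $s_{lm}\ge\kappa$ for some $m\sim l$.

Suppose not, and fix a neighbour $m$. Cut out $l$ and refill it with one electron whose spinor is that of $|m-\rangle$. Call this orbital $|1\rangle$, and put $|2\rangle=|m-\rangle$. By (5) and (11), the cost is at most $(C\kappa+o(1))/U$.

Now rotate the density matrix by the angle $\varphi=1/U_l$ in the plane of $|1\rangle$ and $|2\rangle$. The energy changes as follows:

- The bond $lm$ contributes $-2(1-p_m)\sin\varphi\cos\varphi$.
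- The interaction on $l$ increases by at most $U_l\varphi^2$, and that on $m$ does not increase.
- The other bonds of $l$ contribute $O(\varphi\sqrt{p_m})$.
- The other bonds of $m$, the levels, $V$ and the penalty contribute $O(U^{-2})$.

The sum is at most $-1/U_l+o(1/U)\le-(\frac12-o(1))/U$. If $C\kappa<1/4$, the two operations together lower $\Omega_S$, which is a contradiction.

**Step 4: The penalty is inactive.** Define

$$d(l)=\min_{z\in S}|l-z|_\infty-(r+w+1),\qquad M_j=\max_{d(l)\ge j}f_l,\qquad\delta_j=M_{j-1}-M_j\ge0.$$

Then $B=\{d\ge0\}$, and the walls of the wells in $S$ are the layers $-w\le d\le-1$. If $S$ is empty, put $d=\infty$.

Call a site $l\in B$ *absorbing* if $W_l=1$, or if $s_{lm}\ge\kappa$ for some neighbour $m$. At such a site (13) gives $f_l\le(1-c)M_{-1}+C/U$. By Step 3, every site with $d\ge1$ is absorbing or has an absorbing neighbour. Every site with $d=0$ has a neighbour with $d=1$. Two further applications of (13) therefore give $M_0\le(1-c)M_{-1}+C/U$ with a smaller $c$, that is,

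$$\delta_0\ge cM_{-1}-C/U.\tag{15}$$

For empty $S$ this already says $f\le C/U$.

Next take $-w\le j\le-1$. A site with $d=j$ is a Mn site with $W_l=0$. Its neighbours fall into three groups of four, with $d\ge j+1$, $d\ge j$ and $d\ge j-1$. If $M_j$ is attained on such a site, then (13) and (14) give

$$\delta_j\ge\delta_{j+1}-g,\qquad g=C(v_0F+1/U).$$

Otherwise $\delta_{j+1}=0$, and this inequality is trivial. Thus each of the $w$ differences $\delta_j$ is at least $\delta_0-wg$, while their sum is at most $F$. So $\delta_0\le F/w+wg$, and (15) yields

$$M_{-1}\le C\big(\epsilon^{3/4}v_0^{1/2}+v_0^{-1/2}/U\big).$$

By (12), for every $l\in B$,

$$p_l\le\frac{C\xi_{Ni}^{3/2}\xi_{Mn}+o(1)}U<p_0,\tag{16}$$

provided $c_0$ is small enough.

**Step 5: Every well in $S$ is occupied.** Suppose that $p_l\le3p_0$ throughout such a well. Cut out its core. Refill it with a spin-up electron on every site and one spin-down electron in the state $\psi$.

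The refilled core has no interaction energy and carries no penalty. By (5) and (11), cutting and refilling with the up electrons costs at most $Cr^3/U$. The extra electron contributes at most $-\epsilon/2+1/U$. The total change is at most

$$C\epsilon^{-3/2}/U-\epsilon/2=\epsilon\big(C\xi_{Ni}^{-5/2}-\tfrac12\big),$$

which is negative if $C_0$ is large. Hence every well in $S$ contains a site with $p_l>3p_0$.

**Step 6: Stability and barriers.** Let $\tilde\gamma$ be any density matrix with $\tilde p_l\le2p_0$ on $B$. By (16) and the sign of $\Phi$,

$$\Omega(\tilde\gamma)\ge\Omega_S(\tilde\gamma)\ge\Omega_S(\gamma)=\Omega(\gamma).\tag{17}$$

So $\gamma$ is a self-consistent local minimum of the unmodified energy. If $\tilde p_l=2p_0$ at some site of $B$, the first inequality improves by $b$.

We can choose $\gamma$ to be a projection, by Lieb's argument [16]. If an eigenvector $\phi$ has fractional occupation, then (1) is affine along $\gamma+\tau|\phi\rangle\langle\phi|$. By (17) it is constant along this line near any minimizer interior to the admissible segment. We can therefore raise the occupation to 1 through minimizers of $\Omega_S$. Repeating this gives a Slater determinant $\gamma_S$.

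Finally, let $S'$ contain a well that is not in $S$. By (16) and Step 5, along any path from $\gamma_S$ to $\gamma_{S'}$ the quantity $\max_{l\in B}p_l$ passes through $2p_0$. There the energy is at least $\Omega(\gamma_S)+b$. If $S\not\subset S'$, the same argument applies with the roles exchanged. If $S\subset S'$, then (17) for $S'$ gives $\Omega(\gamma_{S'})\le\Omega(\gamma_S)$. In both cases the path rises by $b$ above both end points. There are at least $2^{\alpha N}$ choices of $S$, and (b) follows.

### 3.4 Simplified spin model

To prove (c), we compare $\gamma_S$ with the antiferromagnetic spin model

$$E_H(e)=-\sum_l\frac1{U_l}\sum_{m\sim l}s_{lm}^2.$$

Put $E_0=\sum_l(12-v_l)$ and split $\mathrm{Tr}\,K\gamma_S$ into blocks with respect to $\Pi_\pm$.

The $++$ block is at least $E_0-16\sum_lq_l$. The $--$ block is at least $-\epsilon\sum_lp_l$. This is $o(N/U)$, because $p_l<p_0$ on $B$, while $\epsilon p_l\le C\xi_{Ni}^{5/2}/U$ on the remaining fraction $o(1)$ of the sites.

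For the mixed blocks, $(1-\gamma)^2\le1-\gamma$ gives $\sum_m|\gamma_{l+,m-}|^2\le q_l$. Together with the interaction they contribute, for each $l$, at least

$$U_lq_l(1-p_l)-2\Big(q_l\sum_{m\sim l}s_{lm}^2\Big)^{1/2}\ge-\frac{\sum_{m\sim l}s_{lm}^2}{U_l(1-p_l)}.$$

Thus

$$\Omega(\gamma_S)-\Omega'\ge E_0+E_H(e)-o(N/U).\tag{18}$$

Conversely, take arbitrary directions $\tilde e$ with projections $\tilde\Pi_\pm$, and let $\hat U=\mathrm{diag}(U_l)$. Consider the trial state

$$e^{\mathcal G}\tilde\Pi_+e^{-\mathcal G},\qquad\mathcal G=\tilde\Pi_+\hat U^{-1}K\tilde\Pi_--\tilde\Pi_-K\hat U^{-1}\tilde\Pi_+,$$

with the block of the other orbitals taken from $\gamma_S$. We expand in $\|\mathcal G\|=O(1/U)$. The $K$ term is $E_0+2E_H(\tilde e)+O(N/U^2)$. The interaction is at most $-E_H(\tilde e)+O(N/U^2)$, and the $V$ term is $O(N/U^2)$. There is no penalty, since all $\tilde p_l=O(U^{-2})$. Hence

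$$\Omega(\gamma_S)-\Omega'\le E_0+\min E_H+O(N/U^2).\tag{19}$$

Now put $a_l=U/U_l\in[\frac12,1]$ and $\Gamma=16-D$. Then

$$E_H(e)=-8\sum_l\frac1{U_l}+\frac{I(e)}{2U},\qquad I(e)=\sum_la_l\,\vec e_l\cdot(\Gamma\vec e)_l.$$

By (18) and (19), $I(e)\le\min I+o(N)$. The tetrahedral state, in which the four cubic sublattices point to the corners of a regular tetrahedron, has $\Gamma\vec e=0$. So $\min I\le0$.

Split $a_l$ into its mean and its fluctuation. Since $0\le\Gamma\le16$, the Schwarz inequality gives

$$\langle e,\Gamma e\rangle\le4\sigma\sqrt N\,\langle e,\Gamma e\rangle^{1/2}+o(N).$$

Constant vectors have $\Gamma=16$, so $\langle e,\Gamma e\rangle\ge16|\sum_l\vec e_l|^2/N$. Therefore $|\sum_l\vec e_l|/N\le\sigma+o(1)$. The magnitudes of the local moments follow from (11), (12) and (14).

For the last assertion of (c) we use that each site lies in eight elementary tetrahedra, and each bond in two. This gives

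$$I(e)=\frac12\sum_{\rm tetrahedra}\Big(\sum a_l\vec e_l\Big)\cdot\Big(\sum\vec e_l\Big).$$

For four collinear spins the summand is non-negative, because $3\min a_l>\max a_l$. Each $\vec e_m$ lies within $\sqrt2\,|\vec e_l\times\vec e_m|$ of $\pm\vec e_l$. Hence in general

$$I(e)\ge-C\sum_{\rm bonds}|\vec e_l\times\vec e_m|.\tag{20}$$

Start again from the tetrahedral state, and consider a site $m$ with eleven Fe neighbours and one Mn neighbour $k$. The coefficient of $\vec e_m$ in $I$ is

$$-4(a_m+a_{Fe})\vec e_m+(a_{Mn}-a_{Fe})\vec e_k.$$

For $U_{Mn}\ne U_{Fe}$ this is not parallel to $\vec e_m$, so turning $\vec e_m$ lowers $I$ by a fixed amount. With probability tending to one there are $c'N$ mutually non-adjacent sites of this kind. Thus $\min I\le-c'N$, and (20) completes the proof of (c).

### 3.5 Comparison of the energies

Let $V=0$ and measure energies from $E_0+\min\Omega'$. By (18) and (19), every $\gamma_S$ has energy between $-13N/U$ and $-3N/U$. The ferromagnet has energy $\mathrm{Tr}\,KP$.

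Let $\bar v=\bar\xi U^{-2/5}$ be the sample mean of $v_l$. The bound (8) gives a lower estimate, and the trial projection $\mathbf 1(D\le\bar v/2)$ gives an upper one:

$$-C\xi_{Ni}^{3/2}\,\bar\xi\,\frac NU\le\mathrm{Tr}\,KP\le-c\,\bar\xi^{5/2}\,\frac NU.$$

For $y\le0.22$ we have $\bar\xi\ge\xi_{Ni}/4$, so the ferromagnet lies lower if $C_0$ is large. For $y$ near 1 we have $\bar\xi\le2\xi_{Mn}$, so it lies higher if $c_0$ is small. This proves (d).

## 4 Discussion

We have shown that the coexistence observed in [1] can hold with transverse spin components and in arbitrarily large random samples. In the regime (3), (7) there are exponentially many metastable states besides the ferromagnet. For $U_{Mn}\neq U_{Fe}$ they are extensively non-collinear, so a collinear calculation cannot find them.

The effective exchange also depends on the state, as the fits in [1] suggested. By (9) and (10) it is ferromagnetic, of order at least $U^{-3/5}$, in $\gamma_F$. In the states $\gamma_S$ it is antiferromagnetic, of order $1/U$.

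For large $y$, no Heisenberg model of any range reproduces this energy landscape. A Heisenberg energy can be written as $\sum J_{lm}|\vec e_l-\vec e_m|^2$. If its ferromagnetic state is locally stable, this quadratic form is non-negative, and the ferromagnet is a ground state. Parts (a) and (d) give a locally stable ferromagnet that is not a ground state.

We have worked at fixed $\mu$. Each of our minima is also a minimum at its own electron number. As this number takes only $O(N)$ values, exponentially many $\gamma_S$ share the same one.

The result has clear limits. It concerns one active band at strong coupling, with the Fermi level near the minority-band edge, and we have not evaluated the constants. It does not decide the stability of the particular nine-orbital solutions of [1]. Weak hybridization is included in (b) and (c), but not in (a). The term "spin-glass-like" describes the moments and the multitude of minima, and does not assert a thermodynamic transition. The entropy bound $\alpha$ is very small, because it counts only rare wells. Finally, the factor of about 5 between the calculated and measured resistivities in [1] is not addressed here.
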